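# ZERO-ONE AND CONVERGENCE LAWS FOR SPARSE HOMOGENEOUS RANDOM GRAPHS

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the random graph $G(n,\bar p)$ on $\{1,\dots,n\}$, the pair $\{x,y\}$ is an edge with probability $p(|x-y|)$. Łuczak and Shelah proved a first order zero-one law for this graph when the expected degrees are $o(\log n)$. We find a necessary and sufficient condition for the zero-one law, and one for the convergence law, for all sequences such that $p(i)=O(i^{-\delta})$ for some $\delta>0$ and the expected degrees are at most $n^{o(1)}$. This includes the borderline sequences $p(i)=c/i$. For these the convergence law always holds, while the zero-one law fails for a dense set of values of $c$.

## 1. Introduction

A sequence of random graphs obeys the *convergence law* if the probability of each first order sentence has a limit, and the *zero-one law* if all these limits are 0 or 1. Glebskii, Kogan, Liogonkii and Talanov [GKLT 69] and Fagin [Fa 76] proved the zero-one law for $G(n,p)$ with constant $p$. Shelah and Spencer [SS 88] and Łuczak and Spencer [ŁSp 91] studied for which functions $p=p(n)$ it survives.

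We consider the same question when edge probabilities depend on distance. Let $\bar p=(p(1),p(2),\dots)$, where $0\le p(i)<1$. The graph $G(n,\bar p)$ has vertex set $[n]$, and the pairs $\{x,y\}$ are edges independently with probabilities $p(|x-y|)$. Sentences are taken from the first order language $L$ of graphs.

Łuczak and Shelah [ŁSh 95, Theorem 1] proved the zero-one law under the assumption
$$\sum_{i\le n}\log(1-p(i))=o(\log n),\tag{1}$$
and gave examples showing that $o(\log n)$ cannot be relaxed to $\epsilon\log n$. Doron and Shelah [DS 10] showed that (1) characterizes the sequences for which the law holds and persists whenever terms are decreased or zeros inserted. They noted that characterizing the law for the sequence $\bar p$ itself appears to be harder.

At the other end of the scale, Shelah [Sh 02] proved the zero-one law for $p(i)=i^{-\alpha}$, $i\ge2$, with $\alpha\in(0,1)$ irrational. He too raised the characterization problem, in particular for monotone sequences. He announced a separate paper on the monotone case, of which we know no published version. None of these theorems decides the case $p(i)=c/i$.

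We solve the characterization problem, for both laws, for sequences which decay at least like some power of $i$ and have subpolynomial partial sums $\lambda(n)=\sum_{i\le n}p(i)$. Condition (1) turns out to be far from necessary:

- If $\lambda(n)/\log n\to\infty$, the zero-one law holds.
- If $\lambda(n)/\log n$ has no limit, the convergence law fails.
- If $\lambda(n)/\log n\to c\in(0,\infty)$, the zero-one law holds unless $1/(2c)$ lies in a countable dense set determined by $\bar p$. In that case the lower order terms of $\lambda(n)$ decide, and we determine exactly how.

The answer resembles the picture for $G(n,p)$ with $p$ of order $\log n/n$ [ŁSp 91, ST 97]. Combining locality with Poisson limits for rare configurations is also a familiar plan; see Lynch [Ly 92] or Mirabi and Shelah [MS 26]. The difficulty here is that neighbourhoods are neither of bounded size nor nearly trees. If all $p(i)$ are positive, every finite graph occurs as a subgraph with positive density, and the thresholds depend on these densities.

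Section 2 collects the facts from logic that we need, and Section 3 states the main theorem. Sections 4–6 study short cycles and rare configurations, and Section 7 completes the proof. Section 8 treats harmonic and monotone sequences. We end by showing that neither assumption on $\bar p$ can be omitted.

## 2. First order logic – locality and composition

For a structure $M$, let $\mathrm{Th}_k(M)$ be the set of sentences of quantifier depth at most $k$ true in $M$. For a fixed finite vocabulary of relations and constants it takes finitely many values, each defined by one sentence. *Distance* always means graph distance, and $B_j(v)$ is the subgraph induced by the vertices within distance $j$ of $v$. A formula $\theta(x)$ is *$r$-local* if its quantifiers are restricted to $B_r(x)$.

**Fact 1** (Gaifman [Ga 82]). *Every sentence is equivalent to a Boolean combination of basic local sentences, that is, sentences of the form "there are $a$ vertices satisfying $\theta$, at mutual distances greater than $2r$", where $\theta$ is $r$-local. Every formula $\varphi(x)$ is equivalent to a Boolean combination of sentences and local formulas.*

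The second fact is a standard case of the composition method.

**Fact 2.** *Let $H^*$ arise from a graph $H$ by attaching to each vertex $u$ a family of disjoint rooted graphs, each by one edge from $u$ to its root. Label $u$ with the numbers, counted up to $k$, of attached graphs having each value of $\mathrm{Th}_k$. Then, for $v\in H$, $\mathrm{Th}_k(H^*,v)$ is determined by $\mathrm{Th}_k$ of the labelled graph $(H,v)$.*

Indeed, in the Ehrenfeucht game the second player treats a move in a graph attached at $u$ as the move $u$ in the labelled graph. When an attached graph is first entered, she matches it with an unused equivalent one, and afterwards follows a winning strategy for that pair.

## 3. Limit laws for language $L$

Call $\bar p$ *tame* if $p(i)=O(i^{-\delta})$ for some $\delta\in(0,1]$, and $\lambda(n)=O(n^\epsilon)$ for every $\epsilon>0$. For instance, every sequence with $p(i)\le i^{-1+o(1)}$ is tame. Zero terms are allowed, and no regularity is assumed.

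Let $\Gamma$ be the random graph on $\mathbb Z$ with edge probabilities $p(|x-y|)$. We regard $G(n,\bar p)$ as the subgraph of $\Gamma$ induced by $[n]$. Let $S=S(\bar p)$ be the set of positive numbers which are finite sums of probabilities
$$\mathrm P(\Gamma\models\varphi(0)),$$
where $\varphi(x)$ is a formula of $L$. The set $S$ is countable and contains the positive integers. Finally, let $\Lambda_n(x)=\lambda(x-1)+\lambda(n-x)$ be the expected degree of $x$ in $G(n,\bar p)$, and put
$$Z_n(s,d)=(\log n)^d\sum_{x=1}^n e^{-s\Lambda_n(x)}.$$

**Theorem 1.** *Let $\bar p$ be tame.*

(i) *$G(n,\bar p)$ obeys the zero-one law if and only if, for every $s\in S$ and every integer $d\ge0$, the sequence $Z_n(s,d)$ tends to $0$ or to $\infty$.*

(ii) *$G(n,\bar p)$ obeys the convergence law if and only if each of these sequences has a limit in $[0,\infty]$.*

**Corollary.** *Let $\bar p$ be tame.*

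(i) *If $\lambda(n)/\log n$ has no limit in $[0,\infty]$, then the probability of some sentence has lower limit 0 and upper limit 1.*

(ii) *If $\lambda(n)/\log n\to\infty$, the zero-one law holds.*

(iii) *Let $\lambda(n)=c\log n+g(n)$, where $0<c<\infty$ and $g(n)=o(\log n)$. The zero-one law holds if $1/(2c)\notin S$, or if $g(n)\to-\infty$, or if $g(n)/\log\log n\to\infty$.*

A tame sequence has $\max p(i)<1$ and $\sum p(i)^2<\infty$. If $\lambda(n)=o(\log n)$, then every $Z_n(s,d)$ tends to infinity and (1) holds, so Theorem 1 follows from [ŁSh 95]. In Sections 4–7 we therefore assume that $\bar p$ is tame and $\lambda(n)\to\infty$.

## 4. Short cycles and colours

The *span* of a pair $e=\{x,y\}$ is $|x-y|$. Put $p(e)=p(|x-y|)$ and $p(H)=\prod_{e\in H}p(e)$, identifying a graph with its edge set where convenient. A finite graph $H$ on a subset of $\mathbb Z$ is *admissible* if $p(H)>0$.

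For a finite nonempty $W\subset\mathbb Z$, call $H$ *closed over $W$* if, for every $e\in H$, both ends of $e$ are joined to $W$ by paths in $H-e$, possibly trivial ones. If $H$ is closed over $W$ and $H'$ is any finite graph, then $H\setminus H'$ is closed over $W\cup V(H')$.

**Lemma 1.** *Fix $h$. For $\ell\ge1$, the sum of $p(H)$ over all graphs closed over $W$ which have at most $h$ edges, one of them of span at least $\ell$, is $O(|W|^{2h}\ell^{-\delta/2})$.*

*Proof.* Suppose that an edge $e$ of largest span has span in $[m,2m)$. The graph $H-e$ contains a forest joining all vertices of $H$ to $W$. Grow this forest from $W$ one edge at a time. Each step contributes at most $(|W|+h)\,2\lambda(2m)$ to the sum. Each remaining edge can be chosen in at most $(|W|+h)^2$ ways, and $p(e)=O(m^{-\delta})$. The total is
$$O\big(|W|^{2h}(1+\lambda(2m))^hm^{-\delta}\big)=O\big(|W|^{2h}m^{-\delta/2}\big).$$
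Now sum over $m=\ell,2\ell,4\ell,\dots$ ∎

Fix positive integers $\rho$ and $k$, and put $R=8\rho$ and $h=(R+1)(2R+1)$. Implied constants may depend on these numbers and on $\bar p$.

A cycle is *short* if it has at most $2R+1$ edges. An edge is *cyclic* if it lies on a short cycle, and *free* otherwise. The *core* $G^\circ$ of a graph $G$ is the spanning subgraph formed by the cyclic edges, and $B_j^\circ(v)$ denotes a ball in the core.

Let $v_1,\dots,v_m$ be distinct vertices of $B_R^\circ(v_1)$. The *colour* of this sequence is $\mathrm{Th}_k$ of $B_R^\circ(v_1)$, equipped with constants $v_1,\dots,v_m$ and with unary predicates giving the distance from $v_1$ in the core. For $m=1$ we speak of the colour of a vertex. Each colour is definable in $L$. Let $q_\chi$ be the probability that $0$ has colour $\chi$ in $\Gamma$, and put
$$\mathcal C=\{\chi:q_\chi>0\},\qquad q=\min_{\chi\in\mathcal C}q_\chi .$$

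The *hull* of $v$ is the union of $v$ and all short cycles meeting $B_R^\circ(v)$. It determines the colours of sequences starting at $v$ and the cyclic edges at $v$. If $G'\subseteq G$, the hull of $v$ in $G'$ depends only on the intersection of $G'$ with the hull of $v$ in $G$.

Call $y$ *$t$-spread* if its hull in $\Gamma$ is not contained in $[y-t,y+t]$. In that case $y$ lies in a connected union of at most $R+1$ short cycles which leaves this interval. We call such a union a *witness*. It is closed over $\{y\}$ and has at most $h$ edges, one of which has span at least $t/h$ and an end in $[y-t,y+t]$. By Lemma 1,
$$\mathrm P(y\text{ is }t\text{-spread})=O(t^{-\delta/2}).\tag{2}$$

An *ear over $W$* is either a path with between 2 and $2R+1$ edges which meets $W$ exactly in its ends, or a short cycle which meets $W$ in exactly one vertex. Ears are closed over $W$. An edge is *exceptional* if it meets $W$ and lies on an ear. In every graph $G$ the following holds.

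> $(*)$ If an edge $uy$ with $u\in W$ and $y\notin W$ is not exceptional, then it is free, and $y$ has the same colour in $G$ and in $G-W$.

Indeed, a short cycle through $uy$ would contain an ear through $uy$. If the hull of $y$ met $W$, a path of at most $2R$ cyclic edges would lead from $y$ to $W$, and together with the free edge $uy$ it would give an ear.

**Lemma 2.** *Let $G_0$ be an admissible graph on $[m]$. With positive probability, $\Gamma$ induces $G_0$ on $[m]$ and has no ear over $[m]$. Consequently, $\mathcal C$ is exactly the set of colours of vertices of admissible graphs.*

*Proof.* The two events depend on disjoint sets of pairs, and the first has positive probability. By Harris' inequality for decreasing events [Ha 60], the second has probability at least $\prod_Q(1-p(Q))$, where $Q$ runs over all possible ears. This product is positive by Lemma 1. When both events hold, the vertices of $[m]$ have the same colours in $\Gamma$ as in $G_0$. Conversely, hulls in $\Gamma$ are almost surely finite by (2), so every colour in $\mathcal C$ occurs in an admissible graph. ∎

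**Lemma 3.** *Let $X$ be the number of exceptional edges of $\Gamma$. For fixed $a$ and $w$ we have $\mathrm Ee^{aX}=O(1)$, uniformly over $|W|\le w$.*

*Proof.* Let $x$ be a large integer and $\ell=x^{(4h+4)/\delta}$. The number of edges of span less than $\ell$ meeting $W$ is a sum of independent indicators with mean $\mu\le2w\lambda(\ell)=x^{o(1)}$. It is at least $x$ with probability at most $\mu^x/x!\le x^{-x/2}$.

Suppose that it is less than $x$ and that $X\ge3x$. Each ear has only two edges meeting $W$. So there are ears $Q_1,\dots,Q_x$, each containing an edge of span at least $\ell$ which is absent from the earlier ones. Let $H_i=Q_i\setminus\bigcup_{j<i}Q_j$. These graphs are edge-disjoint, and $H_i$ is closed over $W\cup\bigcup_{j<i}V(H_j)$, a set of size $O(x)$. Applying Lemma 1 to $H_x,\dots,H_1$ in turn bounds the probability of such a sequence by $(Cx^{2h}\ell^{-\delta/2})^x\le x^{-x}$. Thus $\mathrm P(X\ge3x)\le2x^{-x/2}$. ∎

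Next we show that colours are evenly distributed around every vertex. Let $I$ be an interval of integers, possibly $\mathbb Z$, and let $W\subseteq I$. For $u\in W$, $\chi\in\mathcal C$ and $\ell=1,2,4,\dots$ put
$$Y_\ell(u,\chi)=\sum_{\substack{y\in I\\ \ell\le|y-u|<2\ell}}p(|y-u|)\Big(\mathbf 1[\,y\notin W,\ y\text{ has colour }\chi\text{ in }\Gamma[I\setminus W]\,]-q_\chi\Big).$$
Let $\Delta_\ell$ be the sum of $|Y_{\ell'}(u,\chi)|$ over all $u$, $\chi$ and all powers of two $\ell'\ge\ell$.

**Lemma 4.** *Fix $a$ and $w$. Uniformly over $I$ and $|W|\le w$, we have $\mathrm Ee^{a\Delta_1}=O(1)$, and $\Delta_\ell\to0$ in probability as $\ell\to\infty$.*

*Proof.* Put $\eta=\delta^2/(20h)$. We show that, for large $\ell$,
$$\mathrm P\big(|Y_\ell(u,\chi)|>3\ell^{-\eta}\big)\le2\exp(-\ell^\eta).\tag{3}$$
This gives the second assertion. It also gives the first: if $\sigma$ is the largest scale at which one of the events in (3) occurs (and $\sigma=1$ if there is none), then $\Delta_1=O(1+\lambda(2\sigma))=O(\sigma^{\eta/2})$.

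Let $t=\lceil\ell^{\delta/2}\rceil$, and write $a_y=p(|y-u|)$ for $y$ in the range of summation. Thus $a_y=O(\ell^{-\delta})$ and $\sum a_y\le\ell^{o(1)}$. Let $\xi_y$ indicate that $y$ has colour $\chi$ in the subgraph of $\Gamma$ induced by $[y-t,y+t]$. By (2), $\mathrm E\xi_y=q_\chi+O(\ell^{-\delta^2/4})$.

The indicator in $Y_\ell$ equals $\xi_y$ unless $y$ is $t$-spread or $[y-t,y+t]\not\subseteq I\setminus W$. The latter happens for $O(t)$ vertices. Hence, for large $\ell$,
$$|Y_\ell(u,\chi)|\le\Big|\sum a_y(\xi_y-\mathrm E\xi_y)\Big|+\sum_{y\ t\text{-spread}}a_y+\ell^{-\eta}.$$

The $\xi_y$ are independent within each residue class modulo $2t+1$. By Hölder's inequality and Hoeffding's lemma [Ho 63], the first sum has moment generating function at most $\exp\big(z^2(2t+1)\sum a_y^2/8\big)$. Since $(2t+1)\sum a_y^2\le\ell^{-\delta/2+o(1)}$ and $3\eta<\delta/2$, its absolute value exceeds $\ell^{-\eta}$ with probability at most $\exp(-\ell^\eta)$.

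For the second sum let $j=\lceil\ell^\eta\rceil$. Consider sequences $(y_1,H_1,\dots,y_j,H_j)$ such that:

- the $H_i$ are edge-disjoint subgraphs of $\Gamma$;
- each $H_i$ has at most $h$ edges, one of span at least $t/h$;
- $H_i$ is closed over $\{y_i\}\cup\bigcup_{i'<i}V(H_{i'})$.

Let $T$ be the sum of $a_{y_1}\cdots a_{y_j}$ over these sequences. By Lemma 1,
$$\mathrm ET\le\big(\ell^{o(1)}j^{2h}t^{-\delta/2}\big)^j.$$

Suppose that the $t$-spread vertices have total weight greater than $\ell^{-\eta}$, and build such a sequence step by step. At each step, the $y$ for which $[y-t,y+t]$ meets an earlier $H_i$ have weight $O(jt\ell^{-\delta})\le\ell^{-\eta}/2$. Every other $t$-spread $y$ extends the sequence: take its witness and delete the edges already used. So $T\ge(\ell^{-\eta}/2)^j$. By Markov's inequality this has probability at most
$$\big(\ell^{(2h+1)\eta-\delta^2/4+o(1)}\big)^j\le e^{-j},$$
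which proves (3). ∎

Apply Lemma 4 with $I=\mathbb Z$ and $W=\{u\}$. Almost surely, the sum of $p(|y-u|)$ over the vertices $y$ of colour $\chi$ in $\Gamma-u$ diverges. The edges at $u$ are independent of $\Gamma-u$, so $u$ is adjacent to infinitely many of these vertices. Lemma 3 and $(*)$ now give:

> $(**)$ Almost surely, for every $\chi\in\mathcal C$, every vertex of $\Gamma$ has infinitely many free edges to vertices of colour $\chi$.

## 5. Configurations and their theories

For $j\le R$, *every free edge contained in $B_j(v)$ is a bridge of $B_j(v)$*. Indeed, an edge which is not a bridge lies on a fundamental cycle of a breadth-first search tree, and all these cycles are short.

By a *$(u,\chi)$-edge* we mean a free edge from $u$ to a vertex of colour $\chi$. In contrast with $(**)$, a few pairs $(u,\chi)$ in $G(n,\bar p)$ may have only boundedly many such edges. The following definitions describe clusters of these pairs.

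The *cost* of a finite set $D$ of pairs $(u,\chi)$, where $\chi\in\mathcal C$, is $\sum_{(u,\chi)\in D}q_\chi$. A nonempty such set in an admissible graph is a *configuration* if the vertices of
$$U=\{u:(u,\chi)\in D\text{ for some }\chi\}$$
have mutual distances at most $\rho$. Let $F$ consist of the free edges on shortest paths between vertices of $U$, together with all $(u,\chi)$-edges for $(u,\chi)\in D$. Let $W$ consist of $U$ and the ends of the edges of $F$.

Fix any $v\in U$. The edges of $F$ of the first kind are exactly the free edges which separate $v$ from a vertex of $U$ in $B_R(v)$. It follows that $W\subseteq B_{\rho+1}(v)$, and that every free edge separating two vertices of $W$ in $B_R(v)$ belongs to $F$. Consequently, two vertices of $W$ lie in the same component of $B_R(v)\setminus F$ if and only if they are joined by a path of at most $2\rho+2$ cyclic edges. We call the classes of this equivalence relation *pieces*. They do not depend on $v$, and $F$ forms a tree on the set of pieces.

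The *pattern* of $D$ is the isomorphism type of $W$ equipped with $D$, $F$, the partition into pieces, and the colours of all sequences of distinct vertices taken from one piece. For a pattern $P$, write $s(P)$ for its cost and $b(P)=|F|$. There are finitely many patterns of each size.

Fix a representative of $P$. A *copy* of $P$ in an admissible graph is an injective map on $W$ such that:

- (a) the colours of sequences from each piece are preserved;
- (b) the edges of $F$ are mapped to free edges;
- (c) if $(u,\chi)\in D$ and $u'$ is the image of $u$, then every $(u',\chi)$-edge lies in the image of $F$.

The image of $D$ under a copy is a configuration with pattern $P$. To see this, note that a shortest path between vertices of $W$ consists of edges of $F$ and of core paths whose lengths are recorded by the colours. By (a) and (b), the images of its ends are joined by a walk of the same length with the corresponding free edges. So distances do not increase, and the free edges separating two image vertices are the images of those separating the original ones. Condition (c) accounts for the rest of $F$.

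Let $N_P$ be the number of configurations with pattern $P$ in $G(n,\bar p)$. Then the number of copies of $P$ is $|\mathrm{Aut}\,P|\,N_P$, and "$N_P>0$" is expressible in $L$.

Call a pair $(u,\chi)$ *rich* if it has at least $k+1$ edges outside $F$. When no configuration is specified, take $F=\emptyset$.

**Lemma 5.** *Let $j\le R$, and let $v$, $v'$ be vertices of two graphs in which all vertex colours belong to $\mathcal C$. Then $\mathrm{Th}_k(B_j(v),v)=\mathrm{Th}_k(B_j(v'),v')$ in each of the following cases.*

(i) *The vertices $v$, $v'$ have the same colour, and all pairs $(u,\chi)$ with $u$ at distance less than $j$ from $v$, or from $v'$, are rich.*

(ii) *The vertices $v\in U$, $v'\in U'$ correspond under an isomorphism between the patterns of configurations $D$, $D'$. All pairs $(u,\chi)\notin D$ with $u$ at distance less than $j$ from $v$ are rich, and likewise for $D'$ and $v'$.*

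*Proof.* Deleting a free edge of $B_j(v)$ cuts off a *branch* not containing $v$, which we root at the end $w$ of that edge. Its *height* is $i=j-\mathrm{dist}(v,w)$. The whole ball counts as a branch of height $j$ rooted at $v$.

A branch consists of $B_i^\circ(w)$ with smaller branches attached. A vertex $u$ of $B_i^\circ(w)$ at distance $a<i$ from $w$ carries one branch of height $i-a-1$ for each free edge at $u$, except the edge by which $w$ was entered. Vertices at distance $i$ carry none.

Call a branch *plain* if it is not the whole ball and contains no vertex of $W$; in case (i), call all branches plain. We claim that $\mathrm{Th}_k$ of a plain branch depends only on its height and the colour of its root. Use induction on the height. A vertex at distance $a<i$ from $w$ carries at least $k$ plain branches with roots of each colour in $\mathcal C$, and no other branches. So its label in Fact 2 depends only on $i-a$. Since colours include the distance predicates, the colour of $w$ determines $\mathrm{Th}_k$ of the labelled ball $B_i^\circ(w)$. Fact 2 proves the claim, and with it (i).

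In case (ii), the remaining branches are the whole ball and those entered by edges of $F$. We show by induction on height that corresponding ones have the same $\mathrm{Th}_k$. Vertices outside $W$ are labelled as before. A vertex $u\in W$ at distance $a<i$ from $w$ carries:

- branches entered by edges of $F$, whose theories agree in the two graphs by induction;
- no plain branch with root of colour $\chi$, if $(u,\chi)\in D$;
- at least $k$ such branches, if $(u,\chi)\notin D$.

Thus corresponding vertices of $W$ have equal labels. The colour of a sequence listing the piece of $w$, starting with $w$, now determines $\mathrm{Th}_k$ of the labelled ball, and Fact 2 applies again. ∎

**Lemma 6.** *The set $S$ is dense in $(0,\infty)$ and contains the cost of every pattern. Conversely, if $s\in S$ and $d\ge0$, then for all sufficiently large $\rho$ and $k$ there is a pattern $P$ with $s(P)=s$ and $b(P)=d$.*

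*Proof.* Let $\beta_j$ be the probability that $0$ lies on at least $j$ cycles of length four in $\Gamma$. Infinitely many $p(i)$ are positive, so the cycles $0,a,a+a',a'$ show that $\beta_j>0$. By Lemma 1, $\beta_j\to0$. As $S$ is closed under addition, it is dense. It contains all costs because colours are definable.

Now let $s=\sum_{i=1}^m\mathrm P(\Gamma\models\varphi_i(0))$, with all terms positive. The shift acts ergodically on $\Gamma$, so every sentence has probability 0 or 1 there. By Fact 1, $(**)$ and Lemma 5(i), for large $\rho$ and $k$ each $\varphi_i(0)$ is almost surely equivalent to the colour of $0$ lying in some nonempty set $\mathcal C_i\subseteq\mathcal C$.

Assume $\rho>m$. Choose $a$ and $a'>ma$ with $p(a)p(a')>0$, and take distinct vertices $u_1,\dots,u_m$ of the admissible short cycle
$$0,\ a,\ \dots,\ ma,\ a'+ma,\ \dots,\ a'+a,\ a'.$$
By Lemma 2, some admissible graph has a vertex with colour in $\mathcal C_1$. Take $d$ translates of this graph, disjoint from each other and from the cycle, placed so that this vertex of each can be joined to $u_1$ by an edge of positive probability. These $d$ edges are bridges and change no colours. The configuration $\{(u_i,\chi):i\le m,\ \chi\in\mathcal C_i\}$ has the required pattern. ∎

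## 6. Counting configurations

Colours depend on the very edges whose absence we want to prescribe. The following identity separates the two effects.

Let $I$ be a finite interval and $G=\Gamma[I]$. Let $W\subseteq I$ have bounded size, and let $D\subseteq W\times\mathcal C$. Write $\Lambda_I(u)$ for the expected degree of $u$ in $G$, and put
$$\omega(D)=\exp\Big(-\sum_{(u,\chi)\in D}q_\chi\Lambda_I(u)\Big).$$
Let $A$ be the set of pairs $uy$ such that $u\in W$, $y\in I\setminus W$, and $(u,\chi)\in D$ for the colour $\chi$ of $y$ in $G-W$. The set $A$ depends only on $G-W$. Put
$$\Psi=\omega(D)^{-1}\prod_{e\in A}(1-p(e)).$$
Since $\sum p(i)^2<\infty$, we have $|\log\Psi|\le\Delta_1+O(1)$.

Let $E_0$ be a set of pairs inside $W$, and let $\mathcal A$ be a family of graphs on $I$, all containing $E_0$. For $J\subseteq A$ write $G_J=(G\setminus A)\cup J$. Then
$$\mathrm P(G\in\mathcal A)=p(E_0)\,\omega(D)\,\mathrm E\Phi,\qquad\text{where}\quad
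\Phi=\Psi\sum_{J\subseteq A\cap G}\frac{\mathbf 1[G_J\cup E_0\in\mathcal A]}{\prod_{e\in J}(1-p(e))}.\tag{4}$$
To check this, first note that $\mathrm P(G\in\mathcal A)=p(E_0)\mathrm P(G\cup E_0\in\mathcal A)$. Expose $G-W$, and then all other pairs outside $A$. Conditionally, $J\subseteq G$ has probability $p(J)$, while $A\cap G=J$ has probability $p(J)\prod_{e\in A\setminus J}(1-p(e))$. Summing over $J$ gives (4).

Suppose that, in every graph of $\mathcal A$, all $(u,\chi)$-edges with $(u,\chi)\in D$ lie inside $W$. Deleting edges, or adding edges inside $W$, creates no ears. So by $(*)$, only sets $J$ of exceptional edges of $G$ contribute to $\Phi$. Hence $\Phi\le C^{X+1}e^{\Delta_1}$ for a constant $C$, and Lemmas 3 and 4 give
$$\mathrm E\Phi^2=O(1),\qquad \mathrm P(G\in\mathcal A)=O\big(p(E_0)\,\omega(D)\big).\tag{5}$$

A *frame* is a connected subgraph $H$ together with a set $D\subseteq V(H)\times\mathcal C$ such that all $(u,\chi)$-edges with $(u,\chi)\in D$ lie inside $V(H)$.

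**Lemma 7.** *Consider sequences of $j$ vertex-disjoint frames of bounded size in $G(n,\bar p)$, where the $i$-th frame has cost at least $s_i>0$ and at most $b_i$ bridges. Their expected number is*
$$O\Big(\prod_{i=1}^j\lambda(n)^{b_i}Z_n(s_i,0)\Big).$$
*If some frame must contain a non-bridge of span at least $\ell$, the bound gains a factor $\ell^{-\delta/2}$.*

*Proof.* Apply (5) to the union of the frames. The resulting bound factorizes, so consider one frame $(H,D)$. If $x\in V(H)$ minimizes $\Lambda_n$, then $\omega(D)\le e^{-s_i\Lambda_n(x)}$. Build $H$ from $x$ along its tree of 2-edge-connected components. Each bridge contributes $O(\lambda(n))$ to the sum of $p(H)$. By Lemma 1, each component contributes $O(1)$, or $O(\ell^{-\delta/2})$ if it has an edge of span at least $\ell$. Now sum over $x$. ∎

For the critical case we need asymptotics as well. A *placement* of patterns $P_1,\dots,P_j$ is an injective map from the disjoint union of their vertex sets into $\mathbb Z$. We write $W$, $D$, $F$ for the unions of the images. The *shape* of a piece is the restriction of the placement to it, up to translation. Its *window* is the smallest interval containing its image, extended by $t$ on both sides. A placement is *$t$-separated in $I$* if the windows are disjoint and contained in $I$.

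**Lemma 8.** *There is a number $\kappa\ge0$ for each piece of a pattern and each shape of that piece, with the following property. For fixed patterns and shapes, the probability that a $t$-separated placement gives copies of all the patterns in $\Gamma[I]$ is*
$$\Big(\prod\kappa+o(1)\Big)\,p(F)\,\omega(D)\qquad\text{as }t\to\infty,$$
*uniformly over $I$ and the placement. The product is over all pieces. Every piece has a shape for which $\kappa>0$.*

*Proof.* Use (4) with $E_0=F$. We must show that $\mathrm E\Phi\to\prod\kappa$.

Let $W_i$ be the pieces, $I_i$ their windows, and $D_i$ the corresponding parts of $D$. Let $\mathcal A_i$ be the family of graphs on $I_i$ in which the sequences from $W_i$ have the prescribed colours and there are no $(u,\chi)$-edges for $(u,\chi)\in D_i$. Define $A_i$, $\Psi_i$, $\Phi_i$ as above from $I_i$, $W_i$, $D_i$, $\mathcal A_i$, with $E_0=\emptyset$. The $\Phi_i$ are independent, and $\kappa_i(t)=\mathrm E\Phi_i$ does not depend on the position of the piece.

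We claim that $\Phi-\prod\Phi_i\to0$ in probability, uniformly. Given $\epsilon>0$, choose a large power of two $\ell$, greater than all spans within pieces, and then $t$ large compared with $\ell$. By Lemmas 1 and 4 and by (2), the following hold with probability at least $1-\epsilon$.

1. Pairs of span at least $\ell$ contribute at most $\epsilon$ in absolute value to $\log\Psi$ and to each $\log\Psi_i$.
2. No ear of $\Gamma$ over $W$ has an edge of span at least $\ell$, and no edge of $\Gamma$ joins two pieces.
3. No $y$ with $|y-u|<\ell$ for some $u\in W$ is $(t-\ell)$-spread.

By 3, the sets $A$ and $\bigcup A_i$ contain the same pairs of span less than $\ell$. So by 1, $\Psi=e^{O(\epsilon)}\prod\Psi_i$. By 2, only edges of span less than $\ell$ occur in the sets $J$ which contribute to $\Phi$ or to some $\Phi_i$.

Take a set $J=\bigcup J_i\subseteq A\cap G$ of such edges, and put $G_i=(\Gamma[I_i]\setminus A_i)\cup J_i$. We check that $G_J\cup F\in\mathcal A$ if and only if $G_i\in\mathcal A_i$ for every $i$.

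By 2, no edge or ear of $\Gamma$ joins two pieces. Since $F$ is a forest on the pieces, its edges are free in $G_J\cup F$ and do not affect the core. The graphs $G_J$ and $G_i$ agree inside $I_i$, except possibly on edges of span at least $\ell$ meeting $W_i$. These edges lie on no short cycle of $\Gamma$, so the two graphs agree on the hulls of the vertices in 3. They therefore agree on condition (a), and on condition (c) for edges of span less than $\ell$. Finally, in both graphs an edge of larger span meeting $W_i$ is not exceptional and lies outside $A$, respectively $A_i$. By $(*)$ it cannot violate (c).

Thus $\Phi=e^{O(\epsilon)}\prod\Phi_i$ with probability at least $1-\epsilon$. Both $\Phi$ and $\prod\Phi_i$ are bounded in $L^2$ by (5). This proves the claim and shows that $\mathrm E\Phi-\prod\kappa_i(t)\to0$ uniformly. The same argument for the single piece $W_i$, with $I$ a larger window, shows that $\kappa_i(t)$ is a Cauchy sequence. Let $\kappa$ be its limit.

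For positivity, realize the pattern in an admissible graph $G_0$ on $[m]$, and place $W_i$ as in $G_0$. Let $t\ge m$. By Lemma 2, with a positive probability independent of $t$, the graph $\Gamma$ induces $G_0^\circ$ on $[m]$ and has no ear over $[m]$. On this event take $J_i=A_i\cap G_0^\circ$. In the resulting graph $G_i$, the sequences from $W_i$ have the correct colours. Every free edge at $W_i$ leaves $[m]$, lies outside $A_i$, and is not exceptional for $W_i$. By $(*)$, $G_i\in\mathcal A_i$. So $\Phi_i\ge\Psi_i\ge e^{-\Delta_1-O(1)}$ on this event. Since $\mathrm E\Delta_1=O(1)$, the numbers $\kappa_i(t)$ are bounded away from zero. ∎

Suppose now that $\lambda(n)\sim c\log n$, where $0<c<\infty$. Uniformly in $x$, with $y=\min(x,n+1-x)$,
$$e^{-s\Lambda_n(x)}=(ny)^{-cs}n^{o(1)},\qquad\text{and so}\qquad Z_n(s,d)=n^{\max(1-2cs,\,-cs)+o(1)}.\tag{6}$$
In particular, for fixed $d$ and $d'$,
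$$Z_n(s+q,d')\le n^{-cq+o(1)}Z_n(s,d).\tag{7}$$

**Lemma 9.** *Fix $s>0$ and $b\ge0$, and write $Z=Z_n(s,b)$. Let $n\to\infty$ along some sequence, and assume one of the following:*

(A) *$\lambda(m)\sim c\log m$ as $m\to\infty$, where $0<2cs\le1$;*

(B) *$b=0$ and $Z\to\infty$.*

*Then each pattern $P$ with $s(P)=s$ and $b(P)=b$ has a constant $\gamma_P\in(0,\infty)$ with the following properties. If $Z\to\infty$, then $N_P/Z\to\gamma_P$ in probability. If $Z\to z<\infty$, then any finitely many of the $N_P$ converge jointly to independent Poisson variables with means $\gamma_Pz$.*

*Proof.* Let $P_1,\dots,P_j$ be such patterns, not necessarily distinct. By Chebyshev's inequality and the method of factorial moments, it suffices to show that the expected number of sequences of distinct configurations with these patterns is
$$(\gamma_{P_1}\cdots\gamma_{P_j}+o(1))Z^j.\tag{8}$$

*Overlaps and wide pieces.* Each configuration lies in a frame of bounded size with at most $b$ bridges: take $F$, together with short cycles covering core paths which connect each piece. Merge frames which intersect, and apply Lemma 7.

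A frame formed from $i\ge2$ distinct configurations has cost at least $s+q$. In case (A) it contributes $n^{-cq+o(1)}Z=o(Z^i)$, by (7) and because $Z\ge n^{-o(1)}$. In case (B) it has no bridges and contributes $O(Z)=o(Z^i)$. So sequences with intersecting frames contribute $o(Z^j)$.

Among the other sequences, those in which some piece contains a pair of span greater than $\ell$ contribute $O(\ell^{-\delta/2}Z^j)$. We may therefore count placements with finitely many fixed shapes, and let $\ell\to\infty$ at the end.

*Summing over positions.* Fix one pattern and shapes for its pieces. We claim that, summing over all positions of the pieces in $[n]$,
$$\sum p(F)\,\omega(D)=\big((2c)^b+o(1)\big)Z.\tag{9}$$
Here we allow pieces to collide and put $p(0)=0$. In case (B), $(2c)^b$ means 1.

In case (B), (9) holds because $Z\to\infty$ and $\Lambda_n(x+1)-\Lambda_n(x)=p(x)-p(n-x)$ is small away from the ends of $[n]$.

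In case (A), convexity gives
$$\omega(D)\le\sum_{(u,\chi)\in D}\frac{q_\chi}{s}\,e^{-s\Lambda_n(u)}.\tag{10}$$
Once $u$ is placed, the signed spans of the $b$ edges of $F$ determine the placement. So the sum in (9) is at most $(2\lambda(n))^bZ_n(s,0)$.

For the lower bound fix $\epsilon\in(0,1)$. The function $\Lambda_n$ has total variation $O(\log n)$. Hence all but $n^{1-\epsilon+o(1)}$ points $x$ have the following property: every $y$ with $|y-x|\le(b+1)n^{1-\epsilon}$ lies in $[n]$ and satisfies $|\Lambda_n(y)-\Lambda_n(x)|\le1/\log n$. By (6), the excluded points contribute at most
$$n^{-cs+(1-\epsilon)(1-cs)+o(1)}=o(Z_n(s,0))$$
to $Z_n(s,0)$. Put a fixed vertex of the pattern at one of the remaining points, and use only spans up to $n^{1-\epsilon}$ in $F$. These placements contribute $(1+o(1))(2\lambda(n^{1-\epsilon}))^bZ_n(s,0)$. Letting $\epsilon\to0$ proves (9).

*Separation.* Fix $t$. If two windows of the same pattern meet, then one signed span is confined to $O(t)$ values once the others are given. By (10), such positions contribute $O(t\lambda(n)^{b-1}Z_n(s,0))=o(Z)$ to (9). Positions in which a window leaves $[n]$, or meets a given window of another pattern, contribute $O(t\lambda(n)^b\max\omega(D))$. This is at most $n^{-cs+o(1)}$ in case (A) and $O(t)$ in case (B), so again it is $o(Z)$.

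By (5), placements which are not $t$-separated are therefore negligible. Apply Lemma 8 to the others, and let $n$, then $t$, then $\ell$ tend to infinity. We obtain (8) with
$$\gamma_P=\frac{(2c)^b}{|\mathrm{Aut}\,P|}\sum_{\text{shapes}}\ \prod\kappa.$$
The partial sums of this series are bounded by Lemma 7, and the series is positive by Lemma 8. ∎

## 7. Proof of Theorem 1

We write *a.a.s.* for "with probability tending to 1".

**The oscillating case.** Suppose that $\lambda(n)/\log n$ has lower limit $c_-$ and upper limit $c_+$, where $c_-<c_+\le\infty$. By Lemma 6 there is $s\in S$ with
$$2sc_-<1<s(c_-+c_+),$$
and, for suitable $\rho$ and $k$, a pattern $P$ with $s(P)=s$ and $b(P)=0$.

Along a sequence on which $\lambda(n)/\log n\to c_-$, we have $Z_n(s,0)\ge ne^{-2s\lambda(n)}\to\infty$. There $N_P>0$ a.a.s., by Lemma 9(B). Along $n=2m+1$ with $\lambda(m)/\log m\to c_+$, we have
$$Z_n(s,0)\le2e^{-s\lambda(m)}\sum_{y=0}^me^{-s\lambda(y)}\le e^{-s\lambda(m)}m^{1-sc_-+o(1)}\to0.$$
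There $N_P=0$ a.a.s., by Lemma 7.

So both laws and both conditions of Theorem 1 fail, and part (i) of the Corollary is proved. From now on $\lambda(n)/\log n\to c$. The case $c=0$ was settled in Section 3, so let $0<c\le\infty$.

**Necessity.** Let $s\in S$ and $d\ge0$. If $2cs>1$, then $Z_n(s,d)\to0$. This follows from (6) when $c<\infty$, and from $\Lambda_n(x)\ge\lambda(\lfloor n/2\rfloor)$ when $c=\infty$.

If $2cs\le1$, take $P$ as in Lemma 6. Applying Lemma 9(A) along subsequences gives
$$\mathrm P(N_P>0)=1-\exp\big(-\gamma_PZ_n(s,d)\big)+o(1).$$
The left side is the probability of a sentence. If it converges, then $Z_n(s,d)$ has a limit in $[0,\infty]$. If it converges to 0 or 1, that limit is $0$ or $\infty$.

**Sufficiency.** Assume that all the sequences $Z_n(s,d)$ have limits. By Fact 1, we must study jointly finitely many basic local sentences. Let $r\ge1$ bound their radii, and put $\rho=4r$, so that $R=32r$. Consider one of these sentences, $\psi$, which asserts that there are $a$ vertices satisfying $\theta$ at mutual distances greater than $2r'$, where $r'\le r$.

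Let $f(v)$ be the largest number, counted up to $a$, of $\theta$-vertices in $B_{5r}(v)$ at mutual distances greater than $2r'$. Choose $k$ so large that, for each of our sentences:

- $\theta(v)$ is determined by $\mathrm{Th}_k(B_r(v),v)$;
- the existence of a $\theta$-vertex in $B_r(v)$ is determined by $\mathrm{Th}_k(B_{2r}(v),v)$;
- $f(v)$ is determined by $\mathrm{Th}_k(B_R(v),v)$.

This fixes the colours. Put $M=\lfloor1/(2cq)\rfloor$ and $K=k+M+2$. A pair $(u,\chi)$ with $\chi\in\mathcal C$ is a *defect* if there are fewer than $K$ $(u,\chi)$-edges, and then $u$ is *defective*. For a defective vertex $v$, let $D(v)$ be the configuration formed by the defects $(u,\chi)$ with $\mathrm{dist}(u,v)<2r$.

Any $M+1$ defects in $D(v)$ lie in a frame of bounded size and cost greater than $1/(2c)$. By Lemma 7, a.a.s. $|D(v)|\le M$ for all defective $v$. In particular, if $c=\infty$ there are a.a.s. no defects. Lemma 7 also shows that the expected number of vertices within distance $r$ of a defective vertex is $o(n)$.

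*Case 1: $\mathrm P(\Gamma\models\theta(0))>0$.* By $(**)$ and Lemma 5(i), there is $\chi\in\mathcal C$ such that every vertex of colour $\chi$ with no defective vertex within distance $r$ satisfies $\theta$. By the ergodic theorem and (2), the proportion of vertices of colour $\chi$ in $G(n,\bar p)$ tends to $q_\chi$ in probability. So a.a.s. at least $q_\chi n/2$ vertices satisfy $\theta$. The expected number of pairs at distance at most $2r$ is at most $n^{1+o(1)}$. Hence $\psi$ holds a.a.s.

In the remaining cases $\mathrm P(\Gamma\models\theta(0))=0$. By Lemma 5(i), every $\theta$-vertex is then within distance $r$ of a defective vertex. If $c=\infty$, it follows that $\psi$ a.a.s. fails. So let $c<\infty$.

Let $\mathcal P$ be the set of patterns of configurations $D(v)$, over all admissible graphs and all defective vertices $v$ such that $|D(v)|\le M$ and $B_r(v)$ contains a $\theta$-vertex. These patterns have $|F|\le M(2r+K)$, so $\mathcal P$ is finite.

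In such an example, every pair $(u,\chi)\notin D(v)$ with $\mathrm{dist}(u,v)<2r$ is rich. Indeed, it has at least $K$ edges. Of those in $F$, at most one leads towards $v$, and the others lead into disjoint branches, each containing a vertex of $U$. So at least $K-M-1=k+1$ of them lie outside $F$.

Put $K'=K+M(2r+K)$. Call a configuration $D$ with pattern in $\mathcal P$ *isolated* if every pair $(u,\chi)\notin D$ with $u$ within distance $R$ of $U$ has at least $K'$ edges. We use three properties.

- For an isolated configuration all these pairs are rich, so it satisfies the richness assumption of Lemma 5(ii) for every $j\le R$.
- Let $D$ be isolated, and let $D'\ne D$ have the same cost and a pattern in $\mathcal P$. Then $D'$ contains a pair outside $D$, and this pair has fewer than $K'$ edges. So the distance between $U$ and $U'$ exceeds $R-\rho=28r$.
- A configuration with pattern $P$ which is not isolated lies in a frame of bounded size and cost at least $s(P)+q$. By Lemma 7 and (7), the expected number of these configurations is $o(Z_n(s(P),b(P)))$.

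*Case 2: $Z_n(s(P),b(P))\to\infty$ for some $P\in\mathcal P$.* Then $2cs(P)\le1$ by (6). By Lemma 9 and the third property, there are a.a.s. at least $a$ isolated configurations with pattern $P$. Compare each of them with the example defining $P$, using Lemma 5(ii) with $j=2r$. Each has a $\theta$-vertex within distance $r$ of its set $U$. By the second property these vertices are far apart, so $\psi$ holds a.a.s.

*Case 3: $Z_n(s(P),b(P))$ has a finite limit for every $P\in\mathcal P$.* By Lemma 7, the patterns with limit 0 a.a.s. do not occur. Let $\mathcal P'$ be the set of the other patterns. If $\mathcal P'$ is empty, then a.a.s. there is no $\theta$-vertex, and $\psi$ fails. Under the condition of Theorem 1(i), $\mathcal P'$ is always empty, so that part is proved.

By (6), at most one pair $(s,b)$ gives a positive finite limit: we must have $s=1/(2c)$, and changing $b$ multiplies $Z_n$ by a power of $\log n$. So the numbers $N_P$ for $P\in\mathcal P'$ converge jointly in distribution by Lemma 9. Moreover, a.a.s. all the configurations they count are isolated.

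For each $P\in\mathcal P'$ mark a vertex $v\in U$. By Lemma 5(ii) with $j=R$, $f(v)$ has the same value $f_P$ for all isolated configurations with pattern $P$. A.a.s. every $\theta$-vertex is within distance $r$ of the set $U$ of one of these configurations, and hence within distance $5r$ of its marked vertex. Marked vertices of different configurations are at distance greater than $28r$. Therefore, a.a.s.,
$$G(n,\bar p)\models\psi\iff\sum_{P\in\mathcal P'}f_PN_P\ge a.$$

The colours and the pair $(s,b)$ are common to all our basic local sentences. So their truth values converge jointly in distribution, and the convergence law follows. ∎

*Proof of the Corollary.* Part (i) was proved above, and in (ii) every $Z_n(s,d)$ tends to 0. In (iii), by (6), only $s=1/(2c)$ needs attention, and only if it belongs to $S$. If $g(n)\to-\infty$, then $Z_n(s,0)\ge ne^{-2s\lambda(n)}=e^{-g(n)/c}\to\infty$. If $g(n)/\log\log n\to\infty$, then $g$ is bounded below, and
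$$Z_n(s,0)=O\Big(\exp\big(-s\min_{m\ge\lfloor n/2\rfloor}g(m)\big)\Big),$$
which tends to 0 faster than any power of $1/\log n$. ∎

## 8. Harmonic and monotone sequences

For sequences close to $c/i$ the criterion takes a simpler form.

**Theorem 2.** *Let $ip(i)\to c\in(0,\infty)$.*

(i) *If $1/(2c)\notin S$, the zero-one law holds.*

(ii) *Let $1/(2c)\in S$. The zero-one law holds if and only if, for every integer $d\ge0$,*
$$\lambda(n)-c\log n-cd\log\log n$$
*tends to $+\infty$ or to $-\infty$. The convergence law holds if and only if each of these sequences has a limit in $[-\infty,\infty]$.*

(iii) *For $p(i)=c/i$ with $0<c<1$, the convergence law always holds. The zero-one law fails exactly when $1/(2c)\in S(\bar p)$. This happens for $c=\frac12,\frac14,\frac16,\dots$, and for a dense set of $c\in(0,1)$.*

*Proof.* Part (i) is contained in the Corollary. Put $g(n)=\lambda(n)-c\log n$. Since $g(n)-g(n-1)=o(1/n)$, the function $e^{-g}$ is slowly varying. For $s=1/(2c)$ this gives
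$$Z_n(s,d)\sim(\log n)^de^{-g(n)/c}\int_0^1\frac{dx}{\sqrt{x(1-x)}}=\pi(\log n)^de^{-g(n)/c}.$$
Together with (6) and Theorem 1, this proves (ii). For $p(i)=c/i$ the sequence $g(n)$ converges, which gives all of (iii) except density.

Let $0<c_1<c_2<1$, and let $\beta_j(c)$ be the probability defined in the proof of Lemma 6. It is positive and nondecreasing in $c$, and $\beta_j(c_2)\to0$ as $j\to\infty$. It is continuous on $[c_1,c_2]$, because by Lemma 1 it is the uniform limit of the polynomials obtained by counting only cycles inside $[-t,t]$.

The value of $1/(2c\beta_j(c))$ at $c_1$ is at least $c_2/c_1$ times its value at $c_2$, and the latter tends to infinity with $j$. So for large $j$ this function takes an integer value $m$ at some $c\in[c_1,c_2]$. For that $c$ we have $1/(2c)=m\beta_j(c)\in S(\bar p)$. ∎

For monotone sequences tameness need not be assumed. The next result answers Shelah's question for all nonincreasing sequences except those with $\lambda(n)\ge n^\epsilon$ for some $\epsilon>0$ and all large $n$.

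**Theorem 3.** *Let $\bar p$ be nonincreasing, and suppose that $\lambda(n)\le n^{o(1)}$ along some subsequence. Then the zero-one law holds if and only if $\lambda(n)\le n^{o(1)}$ along the whole sequence and the condition of Theorem 1(i) holds. The same is true for the convergence law and the condition of Theorem 1(ii).*

*Proof.* If $\lambda(n)\le n^{o(1)}$, then $p(n)\le\lambda(n)/n$ shows that $\bar p$ is tame, and Theorem 1 applies.

Otherwise, for some $\epsilon\in(0,1)$ we have $p(n)\ge n^{\epsilon-1}$ for infinitely many $n$. For these $n$, the graph $G(n,\bar p)$ can be coupled to contain $G(n,n^{\epsilon-1})$, whose diameter is a.a.s. at most a constant $m=m(\epsilon)$ [Bo 81]. Along the subsequence in the hypothesis, the expected number of vertices within distance $m$ of vertex 1 is at most $(1+2\lambda(n))^m=o(n)$. So the probability of the sentence "the diameter is at most $m$" has both 0 and 1 as limit points. ∎

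## 9. Final remarks

Neither half of tameness can be omitted from Theorem 1. Let $p_0(i)=\log(i+1)/(i+1)$. Whenever $\bar p\ge\bar p_0$, we have $Z_n(s,d)\to0$ for all $s>0$ and all $d$, so the condition of Theorem 1(i) holds. We give two such sequences for which even convergence fails.

**Example 1.** Fix a small $\epsilon>0$. Let $p(i)=\max\{p_0(i),m_j^{\epsilon-1}\}$ for $m_{j-1}<i\le m_j$, where $m_0=0$ and $m_j$ grows sufficiently fast. Then $p(i)=O(i^{\epsilon-1})$ and $\lambda(n)=O(n^\epsilon)$. Also $\lambda(n)\le n^{o(1)}$ along a subsequence, while $G(m_j,\bar p)$ contains $G(m_j,m_j^{\epsilon-1})$. The proof of Theorem 3 shows that convergence fails.

**Example 2.** Replace $p_0(i)$ by $1/2$ on the blocks $[m_j,m_j+\lceil\log^2m_j\rceil]$. If $m_j$ grows fast, then $\lambda(n)=O(\log^2n)$. Let $\psi$ say that some vertex lies on no cycle of length four.

After finitely many replacements the sequence is still tame. By Lemma 2 and the count in Case 1, a.a.s. a positive proportion of the vertices are then isolated in the core, so $\psi$ holds a.a.s. Choosing each $m_{j+1}$ large enough, we make the upper limit of the probability of $\psi$ equal to 1. For $n=3m_j$, however, any two consecutive vertices have two common neighbours with probability $1-\exp(-\Omega(\log^2n))$. So the lower limit is 0.

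Two questions remain open here. First, our method does not apply to polynomial degrees, where short cycles are no longer local. Second, the criterion involves the set $S$, which we cannot list explicitly and which varies with $\bar p$. In particular, for $p(i)=c/i$ we have not exhibited a value of $c$ with $1/(2c)\notin S(\bar p)$, and we do not know whether almost every $c$ has this property.

## References

[Bo 81] B. Bollobás, *The diameter of random graphs*, Trans. Amer. Math. Soc. **267** (1981), 41–52.

[DS 10] M. Doron and S. Shelah, *Hereditary zero-one laws for graphs*, arXiv:1006.2888.

[Fa 76] R. Fagin, *Probabilities on finite models*, J. Symbolic Logic **41** (1976), 50–58.

[Ga 82] H. Gaifman, *On local and non-local properties*, in Proceedings of the Herbrand Symposium, North-Holland, 1982, 105–135.

[GKLT 69] Y. V. Glebskii, D. I. Kogan, M. I. Liogonkii and V. A. Talanov, *Range and degree of realizability of formulas in the restricted predicate calculus*, Cybernetics **5** (1969), 142–154.

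[Ha 60] T. E. Harris, *A lower bound for the critical probability in a certain percolation process*, Proc. Cambridge Philos. Soc. **56** (1960), 13–20.

[Ho 63] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. **58** (1963), 13–30.

[ŁSh 95] T. Łuczak and S. Shelah, *Convergence in homogeneous random graphs*, Random Structures Algorithms **6** (1995), 371–391.

[ŁSp 91] T. Łuczak and J. Spencer, *When does the zero-one law hold?*, J. Amer. Math. Soc. **4** (1991), 451–468.

[Ly 92] J. F. Lynch, *Probabilities of sentences about very sparse random graphs*, Random Structures Algorithms **3** (1992), 33–54.

[MS 26] M. Mirabi and S. Shelah, *Limit laws for component-pruned sparse random graphs and percolated tori*, arXiv:2607.11033.

[Sh 02] S. Shelah, *Zero-one laws for graphs with edge probabilities decaying with distance*, Part I, Fund. Math. **175** (2002), arXiv:math/9606226; Part II, Fund. Math. **185** (2005), arXiv:math/0404239.

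[SS 88] S. Shelah and J. Spencer, *Zero-one laws for sparse random graphs*, J. Amer. Math. Soc. **1** (1988), 97–115.

[ST 97] J. Spencer and L. Thoma, *On the limit values of probabilities for the first order properties of graphs*, DIMACS Technical Report 97-35, 1997.
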